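\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Or}{O}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\pg}{\mathsf}

\title{A Classification of Charge-3 Monopoles with Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the automorphism groups of smooth charge-3 monopole spectral curves. Exactly eight of the 21 candidate families listed by Braden and Disney-Hogg occur, and except on the tetrahedral curve every automorphism comes from an isometry of space. The main step is a bound, valid in every charge, on the number of poles of a Nahm flow with complex multiplication. We then solve Hitchin's constraints in closed form for all 3-monopoles with a half-turn symmetry. This three-parameter family contains the known $D_6$ and $V_4$ families and also new elliptic monopoles. For one of the two components of mirror-symmetric 3-monopoles we reduce the constraints to a concave maximisation.
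\end{abstract}

\maketitle

\section{Introduction}

This letter decides which symmetries the smooth spectral curve of a charge-3 $\operatorname{SU}(2)$ monopole can have, and constructs new families of such curves. We begin by fixing notation. A monopole is a finite-energy solution of the Bogomolny equations on $\mathbb R^3$ whose Higgs field has unit length at infinity. In charge $k\ge2$ it is equivalent to \emph{Nahm data}, taken up to constant conjugation. These are anti-Hermitian $k\times k$ matrices $T_j(s)$, analytic for $0<s<2$, such that
(i) $T_1'=[T_2,T_3]$ and cyclically;
(ii) there are simple poles at $s=0,2$, with residues forming irreducible representations of $\mathfrak{su}(2)$;
(iii) $T_j(2-s)=T_j(s)^T$.
With $B=T_1+iT_2$ and $h=-2iT_3$ the equations read
\begin{equation}\label{nahm}
B'=\tfrac12[B,h],\qquad h'=[B^\dagger,B].
\end{equation}
Setting $A(\zeta)=B+h\zeta-B^\dagger\zeta^2$, the \emph{spectral curve} $\cC\subset T\mathbb P^1\overset{\pi}{\to}\mathbb P^1$ is
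\[
P(\zeta,\eta):=\det(\eta-A(\zeta))=\eta^k+\sum_{r=1}^k p_{2r}(\zeta)\eta^{k-r}=0 .
\]
Let $\cL^s$ be the line bundle with transition function $\exp(-s\eta/\zeta)$. Hitchin \cite{Hit83} proved that $\cC$ determines the monopole, and that the curves which arise are those without multiple components such that
(i) $\cC$ is invariant under $\tau(\zeta,\eta)=(-1/\bar\zeta,-\bar\eta/\bar\zeta^2)$;
(ii) $\cL^2$ is trivial and $\cL(k-1)$ is real on $\cC$;
(iii) $H^0(\cC,\cL^s(k-2))=0$ for $0<s<2$.
A monopole is \emph{centred} if $p_2=0$. Its \emph{point group} $\Gamma$ is then its stabiliser in $\Or(3)$. We write point groups in sans-serif Schoenflies notation and abstract groups in italics.

Conditions (ii) and (iii) are transcendental \cite{ES}, and few curves are known to satisfy them. In charge 3 these are the axial \cite{Hit83} and tetrahedral \cite{HMM} curves, the one-parameter families of \cite{HStwist,HSinv,BDE}, and the $D_6$ and $V_4$ families of Braden and Disney-Hogg \cite{BDH}, the last having two parameters. The work \cite{BDH}, continued in \cite{DH,BDH2}, takes from Wiman \cite{Wiman} a list of 21 families of curves with automorphisms and reduces those with an elliptic quotient to five normal forms. That list is one of candidates: it leaves open which families contain a monopole. Our first result answers this.

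\begin{theorem}\label{main}
Let $\cC$ be a smooth spectral curve of a centred 3-monopole. Its point group $\Gamma$ is one of the nine groups in Table \ref{tab}. Each of these occurs, with the stated number of moduli up to isometry. Moreover $\Aut(\cC)=\Gamma$, except for the tetrahedral monopole, where $\Aut(\cC)=C_3\times S_4$. In particular exactly eight of the 21 groups-with-signature in \cite[Table 1]{BDH} occur for monopoles.
\end{theorem}

\begin{table}[h]
\centering
\begin{tabular}{c|l|c|c}
$\Gamma$ & $P$, after a rotation & $\Aut(\cC)$ & moduli\\ \hline\hline
$\pg C_1$ & $\eta^3+p_4\eta+p_6$ & $1$ & 5\\
$\pg C_s$ & $\eta^3+\eta(a\zeta^4+b\zeta^2+\bar a)+c\zeta^6+d\zeta^4-\bar d\zeta^2-\bar c$ & $C_2$ & 3\\
$\pg C_2$ & $\eta^3+\eta(a\zeta^4+b\zeta^2+\bar a)+c\zeta^5+e\zeta^3+\bar c\zeta$ & $C_2$ & 3\\
$\pg C_{2v}$ & as $\pg C_2$, with $a,c\in\mathbb R$ & $V_4$ & 2\\
$\pg D_2$ & as $\pg C_2$, with $a\in\mathbb R$, $c\in i\mathbb R$, $e=0$ & $V_4$ & 2\\
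$\pg D_{2d}$ & $\eta^3+b\eta\zeta^2+\beta\zeta(\zeta^4+1)$ & $D_4$ & 1\\
$\pg C_{3v}$ & $\eta^3+b\eta\zeta^2+e\zeta^3+\beta(\zeta^6-1)$ & $S_3$ & 1\\
$\pg D_{3h}$ & $\eta^3+b\eta\zeta^2+\beta(\zeta^6-1)$ & $D_6$ & 1\\
$\pg T_d$ & $\eta^3+\beta\zeta(\zeta^4+1)$ & $C_3\times S_4$ & 0
\end{tabular}
\medskip
\caption{Smooth charge-3 monopole spectral curves. Here $a,c,d\in\mathbb C$ and $b,e,\beta\in\mathbb R$.}\label{tab}
\end{table}

The difficulty lies in the curves $\eta^3+p_6(\zeta)=0$, which satisfy the reality condition and have an automorphism that is not an isometry. Braden and Enolski \cite{BE} showed that when $p_6$ has a three-fold axis only the tetrahedral monopole occurs. Theorem \ref{quad} proves this for every $p_6$.

Every non-trivial group in the table contains a half-turn or a mirror. Theorem \ref{half} gives the spectral curve and Nahm data of \emph{every} 3-monopole with a half-turn. The constraints are solved in closed form by two complete hyperelliptic integrals. This covers six of the eight symmetric rows, and so includes both constructions of \cite{BDH}. The mirror-symmetric curves are the case left untreated in \cite{BDH}. The corresponding monopoles form two components, and Theorem \ref{mirror} determines the curves in one of them. We do not solve the constraints on the other.

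In \S\ref{sec:aut} we prove Theorem \ref{main}, together with some statements that hold in all charges. The two constructions occupy \S\ref{sec:half} and \S\ref{sec:mirror}, and \S\ref{sec:concl} describes what remains. Two supporting arguments are placed in appendices.

\section{Automorphism Groups of Spectral Curves}\label{sec:aut}

All monopoles in this section are centred. Let $(M,\lambda)\in\operatorname{PSL}(2,\mathbb C)\times\mathbb C^*$ act on $T\mathbb P^1$ by the derivative of the M\"obius map $M$ followed by $\eta\mapsto\lambda\eta$. On real curves $\Or(3)$ acts as the subgroup $\SO(3)\times\{\pm1\}$. Reality places $p_{2r}$ in the real representation $\cH_r$ of harmonic polynomials of degree $r$.

We use the correspondence of \cite{Hit83,Bea}; see \cite[\S1]{Bie} for an account that allows singular curves. For any $s\in\mathbb C$ with $H^0(\cC,\cL^s(k-2))=0$, multiplication by $\eta$ on $H^0(\cC,\cL^s(k-1))$ defines a matrix polynomial $A(\zeta)$ up to conjugation. It depends only on the line bundle, and for $0<s<2$ it is given by the Nahm data. Traces of products of the $T_j$ therefore continue holomorphically to all such $s$. In particular
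\begin{equation}\label{theta}
f(s):=-\tfrac23\sum_j\Tr T_j(s)^2=-(\log\vartheta)''(s)+\text{constant},
\end{equation}
where $\vartheta$ is entire and vanishes exactly where $H^0(\cC,\cL^s(k-2))\ne0$. This formula is due to Hitchin \cite{Hit98}. Appendix \ref{app:theta} gives a derivation that includes singular curves.

The bundle $\cL^s$ is rotation invariant, and it pulls back to $\cL^{\lambda s}$ under $\eta\mapsto\lambda\eta$. Suppose that $(M,\lambda)$ preserves $\cC$, with $M\in\SO(3)$. Then the group
\[
\Lambda=\{s\in\mathbb C:\cL^s|_{\cC}\text{ is trivial}\}
\]
satisfies $\lambda\Lambda=\Lambda$. Also, up to conjugation and a rotation of the index $j$ determined by $M$,
\begin{equation}\label{cm}
T_j(\lambda s)=\lambda^{-1}T_j(s).
\end{equation}
Note that $\Lambda$ is discrete, since $\vartheta$ vanishes on it, and that $\Lambda\cap\mathbb R=2\mathbb Z$.

\subsection{Automorphisms that are not isometries}

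\begin{prop}\label{structure}
Let $\cC$ be a smooth monopole spectral curve of charge $k\ge3$. Every automorphism of $\cC$ has the form $(M,\lambda)$, where $M\in\SO(3)$, $\lambda$ has order $1,2,3,4$ or $6$, and $\lambda^r$ is real whenever $p_{2r}\ne0$. The index of $\Gamma$ in $\Aut(\cC)$ is at most $3$ and divides $k$.
\end{prop}

\begin{proof}
View $T\mathbb P^1$ as a quadric cone in $\mathbb P^3$ with its vertex removed. Surfaces of degree $k-2$ cut out canonical divisors on $\cC$. Take $k$ distinct non-collinear points of $\cC$ and single out one. Some plane misses it and contains two of the others. Adding $k-3$ planes gives a surface of degree $k-2$ through all the points except the chosen one. By Riemann--Roch the divisor of these points does not move. A reduced divisor of degree $k$ that does move therefore lies on a line, and since $k\ge3$ this line is a generator of the cone.

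It follows that an automorphism permutes the fibres of $\pi$ and covers a M\"obius map $M$. As $H^0(\cC,\mathcal O(2))$ is spanned by $1,\zeta,\zeta^2,\eta$, the automorphism is $(M,\lambda)$ followed by a shift of $\eta$. The shift vanishes because $p_2=0$.

The finite group $\Aut(\cC)$ is normalised by $\tau$, which replaces $M$ by $(M^\dagger)^{-1}$. So the positive matrix $M^\dagger M$ has finite order, and $M\in\SO(3)$. Now $M$ multiplies $p_{2r}$ by $\lambda^{\pm r}$ and preserves the real space $\cH_r$, so $\lambda^r$ is real if $p_{2r}\ne0$. Irreducibility gives $p_{2k}\ne0$, whence $\lambda^{2k}=1$. A root of unity preserving the non-zero discrete group $\Lambda$ has order $1,2,3,4$ or $6$. Finally, $\Gamma$ is the kernel of $(M,\lambda)\mapsto\lambda^2$.
\end{proof}

That the rotations, unlike the extra automorphism of the tetrahedral curve, fix the direction of the flow was observed in \cite{HMR,BDH2}. When $\lambda$ is not real the flow is doubly periodic, and positivity on the real axis limits the number of its poles.

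\begin{prop}\label{count}
Let a monopole spectral curve of charge $k\ge2$, possibly singular, be invariant under $(M,\lambda)$, where $M\in\SO(3)$ and $\lambda=i$ or $e^{2\pi i/3}$. Let $n$ be the number of zeros of $\vartheta$ modulo $\Lambda_0=2\mathbb Z+2\lambda\mathbb Z$, counted with multiplicity, and put $N=k(k^2-1)/6$. Then $\vartheta$ vanishes to order $N$ at $0$, and
\[
N\le n\le \frac{4\Im\lambda}{\pi}\,N .
\]
\end{prop}

\begin{proof}
The residues $R_j$ of the Nahm data satisfy $-\sum R_j^2=(k^2-1)/4$. Hence $f\sim N/s^2$ at $0$, which gives the first claim and the lower bound.

Put $|T|^2=-\sum\Tr T_j^2$. Nahm's equations are the gradient flow of the cubic $\varphi=-\Tr(T_1[T_2,T_3])$. On $(0,2)$ we therefore have
\[
(|T|^2)'=2\langle T,T'\rangle=6\varphi,\qquad (|T|^2)''=6|T'|^2 .
\]
By Cauchy--Schwarz $ff''\ge\frac32 f'^2$, which says that $f^{-1/2}$ is concave. It lies below its tangents at the two ends, so $f\ge N/s^2$ and $f\ge N/(2-s)^2$. Consequently
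\begin{equation}\label{lower}
\int_\epsilon^{2-\epsilon}f\,ds\ge \frac{2N}{\epsilon}-2N .
\end{equation}

On the other hand $f$ is $\Lambda_0$-periodic. Let $\wp$ and $\zeta_W$ be the Weierstrass functions of $\Lambda_0$. By \eqref{theta}, $f=\sum_{j=1}^n\wp(s-s_j)+C$, where the $s_j$ are the zeros of $\vartheta$. By \eqref{cm}, $f(\lambda s)=\lambda^{-2}f(s)$. The $s_j$ are thus permuted by $\lambda$, the sum transforms in the same way as $f$, and $C=0$. The only real zeros of $\vartheta$ are at $2\mathbb Z$, so
\[
\int_\epsilon^{2-\epsilon}f\,ds=\frac{2N}{\epsilon}-2n\,\zeta_W(1)+o(1).
\]
Comparison with \eqref{lower} gives $n\,\zeta_W(1)\le N$. Since $\zeta_W(\lambda)=\bar\lambda\,\zeta_W(1)$, Legendre's relation gives $\zeta_W(1)=\pi/(4\Im\lambda)$.
\end{proof}

\begin{theorem}\label{quad}
Up to rotation, the tetrahedral monopole is the only centred 3-monopole with $p_4=0$.
\end{theorem}

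\begin{proof}
The curve $\eta^3+p_6=0$ is invariant under $(1,\omega)$, where $\omega=e^{2\pi i/3}$. Proposition \ref{count} gives $4\le n\le 8\sqrt3/\pi<5$. So $\vartheta$ vanishes only on $\Lambda_0$, and $f=4\wp$. In particular $\wp(1)>0$.

A trace $w(s)=\Tr(T_{j_1}\cdots T_{j_r})$ is now an elliptic function with poles only on $\Lambda_0$, of order at most $r$, and $w(\omega s)=\omega^{-r}w(s)$. The functions $1,\wp,\wp',\wp^2$ have multipliers $1,\omega^{-2},1,\omega^{-4}$. Hence
\[
w=\Tr(R_{j_1}\cdots R_{j_r})\,\wp^{r/2}\qquad(r=2,4).
\]
The $T_j(1)$ are symmetric, so $T_j(1)=i\sqrt{\wp(1)}\,X_j$ with $X_j$ in the space $W$ of real traceless symmetric $3\times3$ matrices. We obtain
\[
\Tr X_jX_l=2\delta_{jl},\qquad \Tr X_iX_jX_lX_m=\Tr R_iR_jR_lR_m .
\]
For a real symmetric matrix $\sigma$ put $\Psi(\sigma)=\sum\sigma_{jl}X_jX_l$. In a suitable basis $(R_j)_{ab}=\pm\epsilon_{jab}$, and then $\sum\sigma_{jl}R_jR_l=\sigma-(\Tr\sigma)1$. The trace identities therefore show that $\Psi$ restricts to an isometry of $W$. They also show that $\Psi(1)$ has trace $6$ and squared norm $12$, so $\Psi(1)=2\cdot1$.

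The tensor $C_{ijl}=\Tr X_iX_jX_l$ is symmetric, and it is traceless because $\Psi(1)$ is scalar. Since $p_6=-\frac13\Tr A^3$, it is a fixed multiple of $p_6\in\cH_3$. The matrix $C_i=(C_{ijl})_{jl}\in W$ satisfies $\Tr(C_i\sigma)=\Tr(X_i\Psi(\sigma))$ for $\sigma\in W$. Thus $C_i=\Psi^{-1}(X_i)$, and
\begin{equation}\label{iso}
\sum_{j,l}C_{ijl}C_{mjl}=2\delta_{im}.
\end{equation}

This determines $C$ up to rotation. Choose the first axis to maximise the cubic form on the unit sphere, so that $C_{112}=C_{113}=0$. Choose the other axes so that $C_1=\diag(\nu_1,\nu_2,\nu_3)$. Then $\nu_1>0$ and $\sum\nu_j=0$. The remaining components are $C_{222}=-C_{233}=u$ and $C_{333}=-C_{223}=v$. For $j=2,3$, \eqref{iso} gives $\nu_j^2+u^2+v^2=1$, so $\nu_2=\nu_3=-\nu_1/2$. The case $i=m=1$ fixes $\nu_1$, and hence $u^2+v^2$. A rotation about the first axis makes $v=0$ and $u>0$.

There is therefore at most one such monopole up to rotation, and the tetrahedral monopole of \cite{HMM} is one.
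\end{proof}

\subsection{Point groups and their moduli}

We can now prove Theorem \ref{main}. If $\cC$ has an automorphism with $\lambda\notin\mathbb R$, then $\lambda^6=1$ and $\lambda^2\notin\mathbb R$. Proposition \ref{structure} gives $p_4=0$, so the monopole is tetrahedral, and its curve has automorphism group $C_3\times S_4$. In every other case $\Aut(\cC)=\Gamma$.

\emph{The possible groups.} The inversion $-1$ would force $p_6=0$, and a rotation of order at least $4$ would make $P/\zeta^3$ a polynomial in $\eta/\zeta$. Either way $\cC$ would be reducible. The finite subgroups of $\Or(3)$ that remain are the nine in Table \ref{tab} together with $\pg C_3$, $\pg C_{3h}$, $\pg D_3$, $\pg T$ and $\pg S_4$. A real curve invariant under $(\zeta,\eta)\mapsto(\omega\zeta,\omega\eta)$ or $(i\zeta,-i\eta)$ can be rotated about the axis into the $\pg C_{3v}$ or $\pg D_{2d}$ form respectively. Both forms admit the mirror $(\zeta,\eta)\mapsto(-1/\zeta,-\eta/\zeta^2)$, whose plane contains the axis. This excludes the five extra groups. The normal forms in the table are the invariant real polynomials.

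\emph{Existence and moduli.} Since $\Lambda\cap\mathbb R=2\mathbb Z$, at most one positive rescaling of $\eta$ turns a given curve into a monopole curve. So $\pg D_{2d}$, $\pg D_{3h}$ and $\pg T_d$ have at most $1$, $1$ and $0$ moduli. These numbers are attained by the monopoles of \cite{HStwist}, \cite{BDH} and \cite{HMM}; see also \S\ref{sec:examples}.

For the other groups we use Donaldson's rational maps \cite{Don}, in the form given in \cite[\S\S3--5]{HMM}. Centred 3-monopoles form an 8-manifold. It consists of the maps $p(z)/q(z)$, where $q=P(0,z)$ is a monic cubic with no $z^2$ term, and $p$ is coprime to $q$, of degree at most $2$, and taken up to scale. A rotation about the third axis rotates $z$. The mirror in the perpendicular plane sends $p$ to $p^{-1}\bmod q$. The fixed sets are as follows.
\begin{itemize}
\item For a half-turn, $q$ is odd and $p$ is even, which gives real dimension $4$.
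\item For a three-fold rotation, $q=z^3-q_0$ and $p=z^l$, which gives dimension $2$.
\item For a mirror, $p^2\equiv1\bmod q$, which gives dimension $4$ \cite[Proposition 2]{HMM}.
\end{itemize}
At a fixed point these elements therefore have traces $0,-1,0$ on the tangent space. Their traces on $\mathfrak{so}(3)$ are $-1,0,-1$. On the five-dimensional normal space to an $\SO(3)$-orbit with finite stabiliser their traces are thus $1,-1,1$. Averaging, the subspaces fixed by $\pg C_1,\pg C_s,\pg C_2,\pg C_{2v},\pg D_2,\pg C_{3v}$ have dimensions $5,3,3,2,2,1$. By the slice theorem these are the numbers of moduli wherever the groups occur.

All six groups lie in $\pg T_d$, and spectral curves near the tetrahedral one are smooth. The numbers in the last column of the table decrease strictly along inclusions of groups. So in a slice at the tetrahedral monopole, a generic point of each fixed subspace has exactly the stated group.

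Finally, \cite[Table 1]{BDH} has two rows each for $C_2$ and $V_4$, and one each for $D_4$, $S_3$, $D_6$ and $C_3\times S_4$. These are the eight rows that occur. This proves Theorem \ref{main}.

\subsection{Elliptic quotients in higher charge}

The authors of \cite{BDH} suggest extending their search for elliptic quotients to higher charge. The quotients to which the flow descends are those with $\lambda=1$, that is, quotients by rotation groups. For smooth curves these give nothing new.

\begin{prop}
Let $\cC$ be a smooth monopole spectral curve of charge $k\ge4$, invariant under $H\le\SO(3)$. Then $\cC/H$ has genus $1$ if and only if $k=4$ and $H$ contains $\pg T$.
\end{prop}

\begin{proof}
The holomorphic differentials are spanned by $q(\zeta)\eta^{k-2-l}d\zeta/P_\eta$ with $\deg q\le2l$ and $0\le l\le k-2$. Hence $g(\cC/H)=\sum_{l=0}^{k-2}\dim\cH_l^H$. Genus $1$ means that $H$ has no harmonic invariants in degrees $1,\dots,k-2$. It does have one in degree $k$, namely $p_{2k}$. Cyclic and dihedral groups have invariants in degree $2$. The two lowest positive degrees are $3,4$ for $\pg T$, then $4,6$ for $\pg O$, and $6,10$ for $\pg I$. This leaves $k=4$ with $\pg T$ or $\pg O$, and $k=6$ with $\pg I$. There is no icosahedral 6-monopole \cite{HMM}.
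\end{proof}

The tetrahedral 4-monopoles were constructed in \cite{HMM,HStet}.

\section{Half-Turn Monopoles}\label{sec:half}

We now allow singular curves, and we let the centre lie anywhere on the axis of the half-turn $(\zeta,\eta)\mapsto(-\zeta,-\eta)$. With $x=\eta/\zeta$, an invariant real curve is
\begin{equation}\label{curve}
Q(x)+\ell(x)\zeta^2+\bar\ell(x)\zeta^{-2}=0 .
\end{equation}
Here $Q$ is a real monic cubic, $\ell$ is a complex polynomial of degree at most one, and $\bar\ell$ has the conjugate coefficients. The quotient by the half-turn is
\[
y^2=F(x):=Q^2-4\ell\bar\ell .
\]
At a real root of $Q$ we have $F\le0$, so $F$ has real roots. Let $r_1$ be the greatest and $r_2$ the least. We assume that $r_1>r_2$. Appendix \ref{app:deg} shows that this can always be arranged for a monopole by a choice of half-turn.

\subsection{Separation of variables}

Suppose first that \eqref{curve} is a monopole curve. Then $(-T_1,-T_2,T_3)$ is conjugate to $(T_1,T_2,T_3)$ by a constant unitary matrix. Apply Schur's lemma to the residues at either pole. Up to a scalar, this matrix is $-1$ on the vectors of weight $\pm1$ and $+1$ on the vector of weight $0$. We may therefore write
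\[
h=\begin{pmatrix}H&0\\0&h_0\end{pmatrix},\qquad
B=\begin{pmatrix}0&u\\v^\dagger&0\end{pmatrix},\qquad u,v\in\mathbb C^2 .
\]
The eigenvalues $\mu_1\ge\mu_2$ of the Hermitian matrix $H$ tend to $+\infty$ and $-\infty$ respectively, both at $s=0$ and at $s=2$. Equations \eqref{nahm} become
\begin{equation}\label{block}
H'=vv^\dagger-uu^\dagger,\quad h_0'=|u|^2-|v|^2,\quad
u'=-\tfrac12(H-h_0)u,\quad v'=\tfrac12(H-h_0)v .
\end{equation}
If $J$ is the adjugate of $x-H$, expanding the determinant gives
\begin{equation}\label{Ql}
Q=(x-h_0)\det(x-H)+u^\dagger Ju+v^\dagger Jv,\qquad \ell=-u^\dagger Jv .
\end{equation}
Put $\delta=\delta_1=-\delta_2=\mu_1-\mu_2$. Where $\delta>0$, let $u_j,v_j$ denote components in a unitary eigenbasis of $H$. Then
\begin{equation}\label{comp}
Q(\mu_j)=\delta_j(|u_j|^2+|v_j|^2),\qquad \ell(\mu_j)=-\delta_j\bar u_jv_j,\qquad \mu_j'=|v_j|^2-|u_j|^2 .
\end{equation}
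Hence $\delta^2\mu_j'^2=F(\mu_j)$. These are equations of Dubrovin's type \cite{Dub}. What makes them effective here is that the $\mu_j$ are real. In the variable $t$ with $ds=\delta\,dt$ they separate:
\begin{equation}\label{sep}
\dot\mu_j^2=F(\mu_j),\qquad\text{and}\qquad \ddot\mu_j=\tfrac12F'(\mu_j)\ \text{ unless $\mu_j$ is constant}.
\end{equation}

Starting at $s=0$, the eigenvalue $\mu_1$ descends from $+\infty$ and cannot pass $r_1$. If $r_1$ is a simple root, $\mu_1$ turns there and returns to $+\infty$, taking a total time $2\int_{r_1}^\infty dx/\sqrt F$ in $t$. If $r_1$ is multiple, $\mu_1$ never returns. The same holds for $\mu_2$ and $r_2$. So $\delta\ge r_1-r_2$ throughout. Both eigenvalues must return together, at $s=2$, and $\int\delta\,dt=2$. We conclude that $r_1$ and $r_2$ are simple roots, and that
\begin{equation}\label{periods}
\int_{r_1}^\infty\frac{dx}{\sqrt F}=\int_{-\infty}^{r_2}\frac{dx}{\sqrt F},\qquad
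\int_{r_1}^\infty\frac{x\,dx}{\sqrt F}-\int_{-\infty}^{r_2}\frac{x\,dx}{\sqrt F}=1 .
\end{equation}

\subsection{Constructing the Nahm data}

Conversely, take a curve \eqref{curve} for which $r_1,r_2$ are simple and \eqref{periods} holds. Solve \eqref{block} with initial values at $s=1$ given by
\[
H=\diag(r_1,r_2),\qquad v_j^2=-\ell(r_j)/\delta_j,\qquad u=\bar v,
\]
and with $h_0$ chosen so that $\Tr h$ is the sum of the roots of $Q$. The polynomial $Q$ has no root outside $[r_2,r_1]$, so $Q(r_1)=2|\ell(r_1)|$ and $Q(r_2)=-2|\ell(r_2)|$. Thus the polynomials \eqref{Ql} agree with the given $Q$ and $\ell$ at $r_1$ and $r_2$, and hence identically. The initial matrices are symmetric, so $T_j(2-s)=T_j(s)^T$ by uniqueness.

Second-order perturbation theory for the eigenvalues, together with differentiation of \eqref{Ql} in $x$, gives
\[
\mu_j''(1)=2|v_j|^2(r_j-h_0)+\frac{8(\Im\bar v_1v_2)^2}{\delta_j}=\frac{F'(r_j)}{2\delta^2}\ne0 .
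\]
So the $\mu_j$ are not constant, and by \eqref{sep} they move outwards from $r_j$. While they are bounded, $H$ and $h_0$ are bounded, and $u,v$ obey linear equations with bounded coefficients. The solution therefore continues until the $\mu_j$ reach infinity. By \eqref{periods} they do so together, at $s=0$ and $s=2$. For $0<s\le1$ they are determined by the Jacobi inversion problem
\begin{equation}\label{inversion}
\int_{\mu_1}^\infty\frac{dx}{\sqrt F}=\int_{-\infty}^{\mu_2}\frac{dx}{\sqrt F},\qquad
\int_{\mu_1}^\infty\frac{x\,dx}{\sqrt F}-\int_{-\infty}^{\mu_2}\frac{x\,dx}{\sqrt F}=s .
\end{equation}

For $0<s<1$, \eqref{comp} shows that $u_1$ and $v_2$ do not vanish. Choose the unitary eigenframe $E(s)$ of $H$ that makes them positive. In this frame $H=\diag(\mu_1,\mu_2)$, $h_0=\Tr h-\mu_1-\mu_2$, and
\begin{equation}\label{data}
u_1^2=\frac{\sqrt{F(\mu_1)}+Q(\mu_1)}{2\delta},\quad
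v_2^2=\frac{\sqrt{F(\mu_2)}-Q(\mu_2)}{2\delta},\quad
v_1=-\frac{\ell(\mu_1)}{\delta u_1},\quad
\bar u_2=\frac{\ell(\mu_2)}{\delta v_2}.
\end{equation}
The anti-Hermitian matrix $\Omega=E^{-1}E'$ plays the part of the fourth Nahm matrix. It is found from the off-diagonal part of $H'$ and the imaginary parts of the equations for $u_1$ and $v_2$:
\begin{equation}\label{conn}
\Omega_{12}=\frac{u_1\bar u_2-v_1v_2}{\delta},\qquad
\Omega_{11}=\frac{iv_2\Im(v_1u_2)}{\delta u_1},\qquad
\Omega_{22}=\frac{iu_1\Im(v_1u_2)}{\delta v_2}.
\end{equation}

It remains to check the poles. Write $z^2/2$ for the common value in the first equation of \eqref{inversion}. In the variable $1/x$ that equation gives $1/\mu_1=m(z)$ and $1/\mu_2=m(-z)$, where $m(z)=z+O(z^2)$ is analytic. The second equation then gives $s=2z+O(z^3)$, also analytic. So $\mu_1$ and $\mu_2$ are meromorphic at $s=0$, with simple poles of residues $2$ and $-2$. By \eqref{data}, $u_1$ and $v_2$ have simple poles, while $v_1$ and $u_2$ are analytic and $O(s)$. By \eqref{conn}, $\Omega$ is analytic at $0$, and hence so is $E$.

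The $T_j$ thus have simple poles at $s=0$. By Nahm's equations their residues form a representation of $\mathfrak{su}(2)$. The residue of $h$ has eigenvalues $2,0,-2$, so the representation is irreducible. Transposition gives the same at $s=2$. We have constructed Nahm data.

\subsection{Solving the constraints}

The conditions \eqref{periods} can be solved by a M\"obius transformation. Let $G(w)$ be a real polynomial of degree at most $6$ that is positive on $(-1,1)$ and has simple zeros at $\pm1$. Define
\begin{equation}\label{param}
K_j=\int_{-1}^1\frac{w^j\,dw}{\sqrt{G(w)}},\qquad w_0=\frac{K_1}{K_0},\qquad \kappa=K_0\sqrt{G(w_0)},\qquad
F(x)=\frac{x^6\,G(w_0+\kappa/x)}{G(w_0)} .
\end{equation}
Then $F$ is a monic sextic whose extreme real roots $\kappa/(\pm1-w_0)$ are simple. Under $w=w_0+\kappa/x$ the conditions \eqref{periods} become $K_1=w_0K_0$ and $\kappa=K_0\sqrt{G(w_0)}$, so both hold.

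Conversely, \eqref{periods} is invariant under translations of $x$. Given any solution $F$, we may assume that $r_2=-r_1$. It then arises from $G(w)=w^6F(r_1/w)$, with $w_0=0$ and $\kappa=r_1$. Together with Appendix \ref{app:deg}, this proves the following.

\begin{theorem}\label{half}
A curve \eqref{curve} with $r_1>r_2$ is a monopole spectral curve if and only if $r_1,r_2$ are simple roots of $F$ and \eqref{periods} holds.

Explicitly, define $F$ by \eqref{param} and write it in the unique form $F=Q^2-R$, with $Q$ a monic cubic and $\deg R\le2$. If $R\ge0$ on $\mathbb R$, factor $R=4\ell\bar\ell$. Then \eqref{curve} is a monopole spectral curve, with Nahm data given by \eqref{inversion}--\eqref{conn}. Up to isometry, every 3-monopole with a half-turn symmetry arises in this way.
\end{theorem}

\subsection{Special curves}\label{sec:examples}

The choice $G=1-w^6$ gives the tetrahedral curve
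\[
\eta^3+\tfrac12\kappa^3\zeta(\zeta^4+1)=0,\qquad \kappa=\frac{\sqrt\pi\,\Gamma(1/6)}{3\,\Gamma(2/3)} .
\]
More generally, let $Q=x^3+bx$ and $\ell=ax+ic$ with $a,b,c$ real. Then $F$ is even, and the first condition in \eqref{periods} is automatic. With $X=x^2$ the second is
\[
\int_{r_1^2}^\infty\frac{dX}{\sqrt{X(X+b)^2-4a^2X-4c^2}}=1 .
\]
This is the $V_4$ family of \cite{BDH}. Every curve of this form with $r_1>0$ simple has exactly one rescaling that is a monopole. The case $a=0$ is the $\pg D_{2d}$ family.

The $D_6$ family of \cite{BDH} also lies in a two-parameter family of elliptic monopoles, which comes from Goursat's reduction of degree three \cite{Gou}. Let $\beta>0$ and $\alpha^3>27\beta^2$, let $p$ be small, and put
\[
F=F_1F_2,\qquad F_1=x^3-\alpha x-2\beta,\qquad F_2=x^3+px^2+4m,\qquad m=-2\beta-\alpha p/3 .
\]
At $p=0$ we have $Q=x^3-\frac12\alpha x-5\beta$ and $\ell=\frac14(\alpha x-6\beta)$. This is the smooth curve $\eta^3+\alpha\eta\zeta^2+\beta(\zeta^6-1)=0$, rotated so that a two-fold axis is vertical. For $z=F_1/(3x-p)$ and $Z=z+\alpha/3$, expansion gives
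\[
\frac{dz}{dx}=\frac{3(2x^3-px^2-m)}{(3x-p)^2},\qquad
z\,\bigl[4Z^3-(pZ+m)^2\bigr]=\frac F9\Bigl(\frac{dz}{dx}\Bigr)^2 .
\]
At $p=0$ the extreme roots of $F$ are roots of $F_1$, with $r_1>2\beta^{1/3}$ and $r_2<-\beta^{1/3}$. So for small $p$, the function $z$ maps each of $(r_1,\infty)$ and $(-\infty,r_2)$ monotonically onto $(0,\infty)$. The first condition in \eqref{periods} follows, and a rescaling gives the second. Expanding $R=Q^2-F$ in $p$,
\[
\min_{x\in\mathbb R}R=\frac{4\beta(\alpha^3-27\beta^2)}{\alpha^2}\,p+O(p^2),
\]
so we obtain monopoles for all small $p>0$.

The point group of such a monopole is conjugate to a subgroup of $\pg D_{3h}$ and contains the half-turn. A mirror through the axis would make $R$ a perfect square, which it is not. By Theorem \ref{main}, $\Aut(\cC)$ is therefore generated by the half-turn, and the quotient has genus $2$. Nevertheless $dx/y$ is pulled back from an elliptic curve. The first equation of \eqref{inversion} confines the flow to the kernel of the induced map on the Jacobian, and this kernel is one-dimensional. So $\mu_1+\mu_2$ and $\mu_1\mu_2$ are elliptic functions of $s$. These elliptic monopoles cannot be detected by looking for elliptic quotients by automorphisms.

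\section{Mirror Monopoles}\label{sec:mirror}

By \cite[Proposition 2]{HMM}, the centred 3-monopoles invariant under a given mirror form two components. One consists of the rational maps $1/q$, with $q=z^3+\bar az-\bar c$ arbitrary, and we call these monopoles \emph{planar}. Their curves have the $\pg C_s$ form of Table \ref{tab}. The map from $q\in\mathbb C^2$ to the curve is continuous. It is also injective and proper, because $q=P(0,\cdot)$. We now find its image.

\subsection{The constraints on the real ovals}

On setting $\zeta=e^{i\theta}$ and $\eta=i\xi\zeta$, the curve becomes
\[
\xi^3-\cA\xi-\cB=0,\qquad \cA=b+2\Re(ae^{2i\theta}),\qquad \cB=2\Im(ce^{3i\theta}+de^{i\theta}).
\]
Call the curve \emph{split} if $27\cB^2<4\cA^3$ for all $\theta$. There are then three real roots $\xi_{-1}<\xi_0<\xi_1$, and $\xi_m(\theta+\pi)=-\xi_{-m}(\theta)$. Put $D_m=3\xi_m^2-\cA$. Let $\mathcal E$ be the set of split curves satisfying
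\begin{equation}\label{ovals}
\int_0^{2\pi}\frac{e^{i\theta}\,d\theta}{D_1}=0,\qquad \int_0^{2\pi}\frac{\xi_1\,d\theta}{D_1}=1 .
\end{equation}

These conditions have a cohomological meaning. Cover a split curve by the parts lying over two slightly overlapping discs bounded by circles near $|\zeta|=1$. The overlap consists of three annuli, labelled by $m=-1,0,1$. A holomorphic function on it can be written as $c_0+c_1\xi+c_2\xi^2$, with the $c_l$ functions of $\zeta$. Its class in $H^1(\cC,\mathcal O)$ is given by the mean of $c_1$ and the Fourier coefficients of $c_2$ of orders $0,\pm1$. For the locally constant function $m$, Lagrange interpolation gives
\[
c_1=\frac{\xi_1}{D_1}-\frac{\xi_{-1}}{D_{-1}},\qquad c_2=\frac1{D_1}-\frac1{D_{-1}} .
\]
Using $\theta\mapsto\theta+\pi$, we see that \eqref{ovals} holds if and only if the class $\epsilon=[\xi-\pi m]$ vanishes. Note that $\exp(-2i\epsilon)=\cL^2$.

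We shall twice use Rellich's theorem \cite{Rel}: a monic polynomial with only real roots, whose coefficients are analytic in one real variable, has roots that can be labelled analytically. Its ordered roots are therefore locally Lipschitz.

\subsection{Planar monopoles satisfy the constraints}

Consider the set of $q$ whose curve lies in $\mathcal E$. It contains $q=z^3$, since the axial curve $\eta(\eta^2+\pi^2\zeta^2)$ has $\xi_m=\pi m$. We show that it is open and closed, and hence is all of $\mathbb C^2$.

Let planar monopole curves $\cC_n$ converge to $\cC\in\mathcal E$. They are split for large $n$. Represent their classes by combinations $\epsilon_n$ of $\xi,\ \zeta^{-1}\xi^2,\ \xi^2,\ \zeta\xi^2$; then $\epsilon_n\to0$. As $\cL^2$ is trivial on $\cC_n$, there are holomorphic functions on the two halves of $\cC_n$ with $\psi_n^+=e^{-2i\epsilon_n}\psi_n^-$. Pushed down to $\mathbb P^1$, these solve $3\times3$ Riemann--Hilbert problems that converge to the one for $\pi_*\mathcal O=\mathcal O\oplus\mathcal O(-2)\oplus\mathcal O(-4)$. The limiting problem is Fredholm and has only constant solutions. After normalisation, therefore, $\psi_n^\pm\to1$ uniformly. Taking logarithms shows that $\epsilon_n$ is a coboundary for large $n$. This proves openness.

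Now let curves in $\mathcal E$ converge. The limiting cubic has real roots for every $\theta$. Since $D_1=(\xi_1-\xi_0)(\xi_1-\xi_{-1})$ and $3\xi_1\ge\xi_1-\xi_{-1}$, the second condition in \eqref{ovals} gives
\[
\int_0^{2\pi}\frac{d\theta}{\xi_1-\xi_0}\le3 .
\]
By Fatou's lemma the same holds in the limit. A Lipschitz function with integrable reciprocal has no zero, so $\xi_1>\xi_0$ everywhere. Shifting $\theta$ by $\pi$ gives $\xi_0>\xi_{-1}$. The limit is thus split, and \eqref{ovals} passes to it. This proves closedness.

\subsection{Solving the constraints}

Let $\mathcal D\subset\mathbb R^5$ be the set of $(a,b,c)$ for which some $d$ gives a split curve. It is open. It is also connected, because we may shrink $(c,d)$ to zero and then only require $b>2|a|$. For $(a,b,c)\in\mathcal D$, the admissible $d$ form a bounded convex open set $\Delta\subset\mathbb C$. On its closure define
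\[
\Phi(d)=\int_0^{2\pi}\xi_1\,d\theta .
\]
We have $\partial\xi_1/\partial\cB=1/D_1$ and $\partial^2\xi_1/\partial\cB^2=-6\xi_1/D_1^3<0$. So $\Phi$ has negative definite Hessian on $\Delta$, and the first condition in \eqref{ovals} says that $d$ is a critical point. That the triviality of $\cL^2$ has such a variational form is known from the generalised Legendre transform; see \cite{HMR}. Here the function is also concave.

The maximum of $\Phi$ is interior. Indeed, at a point of $\partial\Delta$ the function $D_1$ has zeros, namely where $\cB=-2(\cA/3)^{3/2}$, and $1/D_1$ is not integrable, by Rellich's theorem. Along a segment from this point into $\Delta$, $\cB$ increases near all those zeros. By Fatou's lemma the derivative of $\Phi$ along the segment tends to $+\infty$ at the boundary.

There is thus exactly one critical point, and it depends analytically on $(a,b,c)$. Rescaling $\xi$ by $\rho>0$ divides the second integral in \eqref{ovals} by $\rho$, so exactly one rescaling lies in $\mathcal E$. Hence $\mathcal E\cong\mathcal D/\mathbb R_{>0}$ is a connected 4-manifold.

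The planar monopoles give a continuous injection $\mathbb C^2\to\mathcal E$. Its image is open by invariance of domain and closed by properness, so it is all of $\mathcal E$. In particular Hitchin's vanishing condition holds automatically on $\mathcal E$. We have proved the following.

\begin{theorem}\label{mirror}
The curve
\[
\eta^3+\eta(a\zeta^4+b\zeta^2+\bar a)+c\zeta^6+d\zeta^4-\bar d\zeta^2-\bar c=0
\]
belongs to a planar monopole if and only if it is split and satisfies \eqref{ovals}. All such curves are obtained by choosing $(a,b,c)\in\mathcal D$, taking for $d$ the unique maximiser of the strictly concave function $\Phi$, and rescaling $\eta$ by the factor $\int_0^{2\pi}\xi_1\,d\theta/D_1$.
\end{theorem}

\section{Conclusion}\label{sec:concl}

The list of automorphism groups of smooth charge-3 monopole spectral curves is now exact. The transcendental constraints are solved for all 3-monopoles with a half-turn and for all planar ones. Among symmetric 3-monopoles this leaves those in the second mirror component that have no half-turn. They exist by Theorem \ref{main} and include the $\pg C_{3v}$ family studied in \cite{BDE}, but we have no explicit description of their curves in general.

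In higher charge, Proposition \ref{structure} shows that every automorphism of a smooth spectral curve is an isometry when $k$ is coprime to $6$. For other charges Proposition \ref{count} still restricts the exceptions. It no longer forces $n=N$, however, and we have not classified them.

\appendix

\section{The Theta Function Formula}\label{app:theta}

We derive \eqref{theta} by the standard method of Toeplitz determinants. Let $Y=A(\zeta)/\zeta$, evaluated at $s=1$, and put $g=e^{-tY}$ on $|\zeta|=1$. This is a transition matrix for $\pi_*\cL^{1+t}(k-1)$. The following are therefore equivalent: $H^0(\cC,\cL^{1+t}(k-2))=0$; there is a Birkhoff factorisation $g=g_-g_+$; the block Toeplitz operator $\mathcal T(g)$ is invertible. When they hold, $Y_t=g_+Yg_+^{-1}=g_-^{-1}Yg_-$ is conjugate to $A(\zeta)/\zeta$ at $s=1+t$.

The operator $\mathcal T(g)e^{t\mathcal T(Y)}$ differs from the identity by a trace-class operator. Its Fredholm determinant $\vartheta(1+t)$ is thus entire, with the required zeros. Put $X_n=\mathcal T(g)^{-1}\mathcal T(gY^n)$. Differentiation gives
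\[
(\log\vartheta)'=\Tr(\mathcal T(Y)-X_1),\qquad (\log\vartheta)''=\Tr(X_2-X_1^2).
\]
The factorisation shows that $X_n=\mathcal T(g_+)^{-1}\mathcal T(Y_t^n)\mathcal T(g_+)$. The operator $\mathcal T(Y_t^2)-\mathcal T(Y_t)^2$ acts only on the constant Fourier mode, by the product of the coefficients of $\zeta$ and $\zeta^{-1}$ in $Y_t$. Hence $(\log\vartheta)''=\Tr(T_1^2+T_2^2)$. Since $\Tr(T_1^2+T_2^2-2T_3^2)$ is conserved, \eqref{theta} follows.

\section{The Case $r_1=r_2$}\label{app:deg}

Suppose that a half-turn monopole has $r_1=r_2$, and translate $x$ so that this root is $0$. Then $0$ is the only real root of $Q$, and $\ell(0)=0$. Write
\[
Q=xQ_2,\qquad \ell=ax,\qquad F=x^2F_4,\qquad F_4=Q_2^2-4|a|^2 .
\]
The zeros of $\delta$ are isolated, and by \eqref{Ql} we have $H=0$ at each of them. By \eqref{sep}, on an interval where $\delta>0$ each $\mu_j$ is either strictly monotone or identically zero. So $\delta$ has exactly one zero. Its distance from either end of $(0,2)$ is $\int_{\mathbb R}dx/\sqrt{F_4}$. Hence the zero is at $s=1$, and $F_4>0$ on $\mathbb R$.

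The first equation of \eqref{inversion} holds on both sides of $s=1$. From either side it gives
\[
\log(-\mu_2/\mu_1)\longrightarrow-\sqrt{F_4(0)}\;I,\qquad
I=\int_0^\infty\Bigl(\frac1{\sqrt{F_4(x)}}-\frac1{\sqrt{F_4(-x)}}\Bigr)\frac{dx}x .
\]
Also $|\delta'|\to\sqrt{F_4(0)}\ne0$, so $H'(1)\ne0$. Since $H=(s-1)H'(1)+O((s-1)^2)$, the two one-sided limits of $-\mu_2/\mu_1$ are reciprocal. Therefore $I=0$. Now $Q_2>2|a|$ on $\mathbb R$, so $F_4$ increases strictly with distance from the vertex of $Q_2$. Thus $I=0$ forces $Q_2=x^2+b$.

The curve is then $\eta(\eta^2+p_4)=0$ with $p_4\ne0$, the inversion-symmetric case of \cite{HSinv}. It is invariant under the half-turn about each principal axis of $p_4\in\cH_2$. The three corresponding values of $b$ are proportional to the eigenvalues of this traceless form, so one of them is negative. For that axis, $F=x^2\bigl((x^2+b)^2-4|a|^2\bigr)$ has $r_1>r_2$, as required.

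\end{document}
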